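\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\veps}{\varepsilon}
\newcommand{\Omg}{\Omega}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\mc}{\mathsf c}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\corr}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

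\begin{document}

\title{Legendre transformations of generalized Frobenius manifolds without semisimplicity, and polynomiality of the associated integrable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Qu and Zhang showed that a quasi-homogeneous Legendre transformation between semisimple generalized Frobenius manifolds acts on the topological deformations of their Principal Hierarchies as a linear reciprocal transformation. We prove this for every invertible Legendre field and every cohomological field theory with a unital product, assuming neither semisimplicity nor an Euler vector field. We show that the tau structure and the first Hamiltonian structure of these deformations are polynomial, and that the second one is polynomial as soon as a single Virasoro symmetry is linearized. In particular, we prove their polynomiality conjecture.
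\end{abstract}

\tableofcontents

\section{Introduction}

A Frobenius manifold \cite{Dub} carries a bihamiltonian hierarchy of hydrodynamic type, its Principal Hierarchy. In the semisimple case Dubrovin and Zhang \cite{DZ} constructed a dispersive deformation of this hierarchy, the topological deformation, by solving a loop equation. The construction was extended in \cite{LQZ1,LQWZ} to \emph{generalized Frobenius manifolds}, whose unity need not be flat. Such manifolds arise when Dubrovin's Legendre transformations are performed along the non-flat Legendre fields of Strachan and Stedman \cite{SS}.

For usual Frobenius manifolds, the effect of a Legendre transformation on the deformed hierarchy was determined by Yang \cite{Yang} and by Liu, Wang and Zhang \cite{LWZ3}. Liu, Qu and Zhang \cite{LQZ} then proved the following theorem. If $M$ is a \emph{semisimple} generalized Frobenius manifold with an \emph{Euler vector field}, and $B$ is an invertible \emph{quasi-homogeneous} Legendre field, then $M$ and its transform $\hat M$ have the same free energies in every genus $g\ge1$, and their deformed hierarchies differ by a linear reciprocal transformation. They also conjectured \cite[Sect.\,7]{LQZ} that the deformed bihamiltonian structure of a semisimple generalized Frobenius manifold is given by differential polynomials.

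When the unity is flat, much is known about polynomiality. For the tau structure and the first Hamiltonian structure it was proved in \cite{BPS} for semisimple cohomological field theories (CohFTs), and in \cite{BS,BLS,BSS} for all CohFTs. For the second Hamiltonian structure it was proved in \cite{LWZ} in the semisimple case, by means of variational bihamiltonian cohomology. The same tool shows that linear reciprocal transformations preserve semisimple bihamiltonian structures \cite{LWZ3}. Without semisimplicity the second structure is known up to genus one \cite{BB} and for the lifts constructed in \cite{CMS}; its existence in general is conjectured in \cite{BRS}.

In this paper we remove all three hypotheses from the theorem of \cite{LQZ}, and we prove the conjecture. Without semisimplicity, genus zero does not determine the deformation, so we take as input a CohFT over $M$, on which no unit or vacuum axiom is imposed. We obtain the following results.
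\begin{enumerate}
\item Every invertible Legendre field transforms a CohFT over $M$ into a CohFT over $\hat M$ with the same free energies, and the deformed hierarchies are related by the linear reciprocal transformation (Theorem \ref{thm:main}). In the semisimple case this is the deformation defined by the loop equation (Proposition \ref{prop:ss}).
\item The tau structure, all Legendre flows and the first Hamiltonian structure are always polynomial (Theorem \ref{thm:first}).
\item If $M$ has an Euler vector field and the Virasoro symmetry associated with $L_1$ is linearized, then the second Hamiltonian structure is polynomial, on $M$ and on all its Legendre transforms (Theorem \ref{thm:second}). The conjecture of \cite{LQZ} follows (Theorem \ref{thm:conj}).
\end{enumerate}
The third result does not assume semisimplicity, so it goes beyond \cite{LWZ} even for a flat unity; its proof uses neither \cite{LWZ} nor \cite{LWZ3}. We do not know whether its Virasoro hypothesis can be replaced by homogeneity of the CohFT. For partial CohFTs we show that homogeneity is not enough.

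On a CohFT, a Legendre transformation is a translation whose linear term is not small, so it is given by an infinite series. We sum this series by proving that, up to the Givental action, every CohFT splits in all genera over the local factors of its Frobenius algebra. This extends the splitting contained in Teleman's classification \cite{Tel}; in genus zero it is a form of the known decomposition of F-bundles, see \cite{HYZZ}. The proofs adapt the inductive method of Arbarello and Cornalba \cite{AC} and the contractibility of the Ran space \cite{BD}. The relation between translations and non-flat unities goes back to \cite{Tel}, see also \cite{GZ}. The idea of obtaining a second Hamiltonian structure from the first by a master symmetry is classical \cite{Fuc,ZM}, and the action of Virasoro symmetries on Hamiltonian structures is also central to \cite{LWZ}.

Sect.\,2 contains the splitting and rationality theorems for CohFTs. Legendre transformations of CohFTs are defined in Sect.\,3, and the deformed hierarchies are compared in Sect.\,4. Sect.\,5 deals with polynomiality, Sect.\,6 with two examples, and Sect.\,7 with what remains open.

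\section{Cohomological field theories without flat unit}

\subsection{The Givental action}

Let $\bbK\supset\bbC$ be a field and $V$ a finite dimensional $\bbK$-vector space with a nondegenerate symmetric form $\eta=\pair{\ }{\,}$. By a CohFT we mean a family of $S_n$-equivariant linear maps
\[
\Omg_{g,n}\colon V^{\otimes n}\to H^{\rm even}(\oM_{g,n};\bbK),\qquad n\ge1,\quad 2g-2+n>0,
\]
satisfying the gluing axioms for separating and non-separating nodes. We write $\Omg^{[k]}$ for the component in $H^{2k}$, and $\pi$ for any forgetful map. The tensor $\Omg_{0,3}$ defines a commutative associative product on $V$. We assume that it has a unit $e$, and denote by $\mc_X$ the operator of multiplication by $X$. The unit is called \emph{flat} if $\Omg_{g,n+1}(\al,e)=\pi^*\Omg_{g,n}(\al)$ for all tuples $\al=(\al_1,\dots,\al_n)$.

We use the conventions of \cite[Sect.\,2]{PPZ}. A series $R(z)=1+O(z)$ of endomorphisms with $R(z)R^\dag(-z)=1$ acts on CohFTs. The class $R.\Omg$ is a sum over stable graphs, with $\Omg$ at the vertices, $R^{-1}(\psi)$ on the legs, and $(\eta^{-1}-R^{-1}(\psi')\eta^{-1}R^{-1}(\psi'')^{\rm T})/(\psi'+\psi'')$ on the edges. A series $T(z)=\sum_{j\ge1}T_jz^j$ with $T_j\in V$ acts by the translation
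\begin{equation}\label{transl}
(T.\Omg)_{g,n}(\al)=\sum_{m\ge0}\frac1{m!}\,\pi_*\Omg_{g,n+m}\bigl(\al,T(\psi_{n+1}),\dots,T(\psi_{n+m})\bigr).
\end{equation}
The sum is finite if $T_1=0$. In general it is a formal series in $T_1$, whose coefficients are polynomials in finitely many other $T_j$. It is a CohFT, and
\begin{equation}\label{laws}
T.(T'.\Omg)=(T+T').\Omg,\qquad R.(T.\Omg)=(RT).(R.\Omg).
\end{equation}
These facts are stated in \cite{PPZ} for $T_1=0$, but their proofs use only $T(0)=0$. Since $\int_{\oM_{0,3+m}}\psi_4\cdots\psi_{3+m}=m!$, the product defined by $T.\Omg$ is
\begin{equation}\label{newprod}
(\al,\beta)\mapsto(e-T_1)^{-1}\al\beta .
\end{equation}

\subsection{A rigidity lemma}

For a smooth Deligne--Mumford stack $U$ put $H^k_!(U)={\rm gr}^W_kH^k_c(U)$. We need two consequences of Deligne's theory of weights \cite{Del}. If $U'\subset U$ is open, then $H^k_!(U')\to H^k_!(U)$ is injective. If $U$ is the complement in $\oM_{g,n}$ of some boundary divisors, then $H^k_!(U)\subset H^k(\oM_{g,n})$ consists of the classes whose pullbacks under the corresponding gluing maps vanish.

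Fix a stable pair $(g,n)$ with $n\ge1$. On $\oM_{g,n+m}$ call the first $n$ markings \emph{heavy} and the others \emph{light}. A boundary divisor either maps to the boundary of $\oM_{g,n}$, or is a divisor
\[
D_S\cong\oM_{g,n+m-|S|+1}\times\oM_{0,|S|+1}
\]
of curves with a rational tail whose set $S$ of markings contains at most one heavy marking.

\begin{lem}\label{lem:rigid}
Let $c_1=1$ and $c_2,\dots,c_n\in\{0,1\}$. Put $c_S=c_i$ if $S$ contains the heavy marking $i$, and $c_S=1$ if it contains none. Suppose that the classes $\gamma_m\in H^k(\oM_{g,n+m})$, $m\ge0$, are symmetric in the light markings, and that
\begin{enumerate}
\item[\rm(a)] $\gamma_m$ vanishes on every boundary divisor that maps to the boundary of $\oM_{g,n}$;
\item[\rm(b)] $\gamma_m|_{D_S}=c_S\,\gamma_{m-|S|+1}\boxtimes1$.
\end{enumerate}
Then $\gamma_m=\pi^*\gamma_0$ for all $m$, and $\gamma_0=0$ if some $c_i$ is zero.
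\end{lem}

\begin{proof}
Let $Y_m\subset\oM_{g,n+m}$ be the preimage of $\cM_{g,n}$. Let $X_m$ be the $m$-th fibre power of the universal curve $Y_1\to\cM_{g,n}$, and $\rho\colon Y_m\to X_m$ the proper birational map contracting rational tails. By (a) we have $\gamma_m\in H^k_!(Y_m)$. Put $\bar\gamma_m=\rho_*\gamma_m\in H^k_!(X_m)$.

Let $p\colon X_m\to X_{m-1}$ forget a light point $j$. Let $\iota$ be the section of $p$ on which $j$ coincides with $l$, where $l$ is another light point or the heavy point $1$. We claim that
\begin{equation}\label{diag}
\iota^*\bar\gamma_m=\bar\gamma_{m-1}.
\end{equation}
Indeed, the pullback under $\rho$ of the divisor $\iota(X_{m-1})$ is $\sum_{S\ni j,l}D_S$. By the projection formula, $\iota^*\bar\gamma_m=\rho_*\pi_*\sum_{S\ni j,l}D_S\cdot\gamma_m$, where $\pi$ forgets $j$. The term $S=\{j,l\}$ gives $\bar\gamma_{m-1}$. For $|S|\ge3$ the map $\pi$ has one-dimensional fibres on $D_S$, and by (b) the class $\gamma_m|_{D_S}$ is pulled back from the image, so the term vanishes.

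Let $Q_j$ be the operator on $H^k_c(X_m)$ induced by the map that moves the light point $j$ to the heavy point $1$. The $Q_j$ are commuting idempotents. By the K\"unneth formula, $\prod_j(1-Q_j)$ acts as zero on the cohomology of degree less than $m$ of the fibres of $X_m\to\cM_{g,n}$. So for $m>k$ the Leray spectral sequence shows that it is nilpotent on $H^k_c(X_m)$, hence zero. By \eqref{diag},
\[
\Delta_m:=\prod_{j}(1-Q_j)\,\bar\gamma_m=\sum_{I\subset\{1,\dots,m\}}(-1)^{m-|I|}p_I^*\bar\gamma_{|I|},
\]
where $p_I$ keeps the light points in $I$. Again by \eqref{diag}, for $m\ge2$ the restriction of $\Delta_m$ to the diagonal of the last two light points is $-\Delta_{m-1}$. As $\Delta_m=0$ for $m>k$, we get $\Delta_m=0$ for all $m\ge1$. By induction, $\bar\gamma_m=p_\emptyset^*\gamma_0$.

In particular $\gamma_1=\pi^*\gamma_0$, and restricting to the $i$-th section gives $\gamma_0=c_i\gamma_0$. Hence the classes $\gamma_m-\pi^*\gamma_0$ satisfy (a) and (b), and they are killed by $\rho_*$. By induction on $m$, such a class vanishes on all boundary divisors, so it lies in $H^k_!(\cM_{g,n+m})$. On this subspace $\rho_*$ is injective, so the class is zero.
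\end{proof}

\subsection{The splitting theorem}

\begin{thm}\label{thm:split}
Let $\Omg$ be a CohFT.
\begin{enumerate}
\item If $\bbK$ is algebraically closed, there are $R$ and $T=O(z^2)$ such that $T.R.\Omg$ is a direct sum of CohFTs with flat units on the local factors of the algebra $V$.
\item If $\int_{\oM_{0,n}}\Omg_{0,n}(e,\al_2,\dots,\al_n)=0$ for all $n\ge4$ and all $\al_i$, then $e$ is a flat unit.
\end{enumerate}
\end{thm}

\begin{proof}
Fix an idempotent $f$, and write $V=V'\oplus V''$ with $V'=fV$ and $V''=(e-f)V$. This sum is orthogonal. Call a tuple $\al$ \emph{adapted} if each entry lies in $V'$ or in $V''$, and at least one lies in $V'$. Put $\theta(\al)=1$ if all entries lie in $V'$, and $\theta(\al)=0$ otherwise. Writing $f^m$ for $m$ insertions of $f$, consider the statements
\begin{align*}
(*)_{g,k}:&\quad \Omg^{[k]}_{g,n+m}(\al,f^m)=\theta(\al)\,\pi^*\Omg^{[k]}_{g,n}(\al)&&\text{for all adapted $\al$ and $m\ge0$},\\
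(**)_k:&\quad \Omg^{[k]}_{0,s+2}(\al,\beta,f^s)=0&&\text{for all $\al,\beta\in V$ and $s\ge1$}.
\end{align*}
Together the statements $(*)$ say that $\Omg$ is a direct sum of CohFTs on $V'$ and $V''$, and that $f$ is a flat unit of the first. Clearly $(*)_{0,0}$ holds. For $k\ge1$, $(*)_{0,k}$ implies $(**)_k$, by applying it to triples $(\al,\beta,f)$.

\medskip
\emph{Step 1. Let $(g,k)\ne(0,0)$. Assume $(**)_{k'}$ for $1\le k'\le k$, and $(*)_{g',k'}$ for all other pairs with $g'\le g$, $k'\le k$. Then $(*)_{g,k}$ holds.}

We use induction on $n$. Let $\al$ be adapted with $\al_1\in V'$, and let $\gamma_m$ be the difference of the two sides of $(*)_{g,k}$. Put $c_i=1$ if $\al_i\in V'$ and $c_i=0$ otherwise. We check the hypotheses of Lemma \ref{lem:rigid}.

Restrict to a divisor that maps to the boundary of $\oM_{g,n}$, and apply the gluing axiom in a basis compatible with $V'\oplus V''$. Every factor that occurs has either a smaller pair $(g',k')$, or fewer than $n$ heavy markings, the node included. The latter case arises when the other component has genus zero, and then that component carries at least two of the $\al_i$. If the node carries vectors of $V''$, the factor containing $\al_1$ vanishes by induction, both in $\Omg(\al,f^m)$ and in $\Omg(\al)$. If the node carries vectors of $V'$, all the tuples are adapted, and the terms cancel by induction. This proves (a).

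On $D_S$, the tail contributes only in degree zero by $(**)$. It therefore multiplies its insertions, which gives $f$ or $f\al_i=c_i\al_i$. This proves (b).

Thus $\gamma_m=\pi^*\gamma_0$. If $\theta(\al)=1$, then $\gamma_0=0$ by definition. Otherwise some $c_i$ is zero, and $\gamma_0=0$ by the lemma.

\medskip
\emph{Step 2. Let $k\ge1$ and assume $(*)_{0,k'}$ for $k'<k$. Then $(**)_k$ can be achieved by acting with $R=\exp(rz^k)$ and then with $T=tz^{k+1}$, for suitable $r$ and $t$.} Such actions do not change the components of degree less than $k$.

Put $b(\al,\beta)=\int_{\oM_{0,k+3}}\Omg(\al,\beta,f^{k+1})$. Integrate $\Omg_{0,k+4}(\al,\beta,f^{k+2})$ over the pullbacks of the two boundary points $(\al\beta|ff)$ and $(\al f|\beta f)$ of $\oM_{0,4}$. An integral over $\oM_{0,k'+3}$ with $0<k'<k$ that contains an insertion of $f$ vanishes, since by $(*)_{0,k'}$ its integrand is zero or a pullback. Only the terms with a trivalent component remain, and they give
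\[
b(\al\beta,f)+b(\al,\beta)=b(f\al,\beta)+b(\al,f\beta).
\]
So $b(\al,\beta)=b(\al\beta,f)$ on $V'\times V'$, and $b(\al,\beta)=-b(\al\beta,f)$ on $V''\times V''$. Hence $b=0$ provided that $b(V',V'')=0$ and $b(V',f)=0$.

Let $r$ interchange $V'$ and $V''$, with $r^\dag=(-1)^{k+1}r$. Its block $V''\to V'$ is arbitrary. For $\al\in V'$ and $\beta\in V''$, the action of $\exp(rz^k)$ changes $b(\al,\beta)$ by $-\pair{\al}{r\beta}$. This is the term with $-r\psi^k$ on the leg $\beta$; every other new term contains a product of vectors of $V'$ and $V''$. So we can arrange that $b(V',V'')=0$. Next, translation by $tz^{k+1}$ with $t\in V'$ preserves this condition, and changes $b(\al,f)$ by $\pair{\al}{t}\int_{\oM_{0,k+4}}\psi^{k+1}=\pair{\al}{t}$ for $\al\in V'$. So we can arrange that $b=0$.

This gives $(**)_k$ for $s=k+1$, and for $s\le k$ it holds by dimension. For $s>k+1$ we use induction on $s$ and restrict to a boundary divisor. A component carrying at most one of $\al,\beta$ contributes only in degree zero, by the induction hypothesis and by $(**)_{k'}$ for $k'<k$. So the restriction vanishes if $\al$ and $\beta$ are separated. If they are not, it is a class of the same kind with smaller $s$, and vanishes again. The boundary divisors generate $H^*(\oM_{0,s+2})$ \cite{Keel}, so by Poincar\'e duality a class of degree below the top that vanishes on all of them is zero.

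\medskip
Alternating the two steps for $g=0$ and $k=1,2,\dots$, we obtain all $(*)_{0,k}$. The composition of the actions converges $z$-adically, and by \eqref{laws} it has the form $T.R$ with $T=O(z^2)$. Step 1 then gives all $(*)_{g,k}$ with no further change. To prove the first assertion, take $f$ primitive and repeat the argument on $V''$. For the second, take $f=e$. Then $b=0$ at each stage by hypothesis, so $\Omg$ is never changed.
\end{proof}

\subsection{Rationality of translations}

\begin{lem}\label{lem:nil}
Let $I\subset V$ be an ideal with $I^\nu=0$. For each $(g,k)$ there is an integer $\kappa(g,k)$ such that $\Omg^{[k]}_{g,n}(\al)=0$ whenever $\al_i\in I^{d_i}$ and $\sum d_i\ge\kappa(g,k)$.
\end{lem}

\begin{proof}
Take $\kappa(0,0)=\nu$. For the other pairs choose $\kappa(g,k)$ inductively, at least as large as $\nu(2k+4)$, as $\kappa(g-1,k)$, and as $\kappa(g_1,k_1)+\kappa(g_2,k_2)$ for every decomposition of $(g,k)$ into two nonzero pairs.

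We use induction on $n$, and may assume that all $d_i<\nu$, so that $2k<n-3$. By the choice of $\kappa$, all terms in the restriction of the class to a boundary divisor vanish, except possibly those with a factor of genus zero and degree zero. Such a factor replaces several insertions by their product, which preserves $\sum d_i$ and decreases $n$. So these terms vanish too, and the class lies in $H^{2k}_!(\cM_{g,n})$. This group is zero, because $H^j_c(\cM_{g,n})=0$ for $j<n-3$ by Harer's computation of the virtual cohomological dimension \cite{Har}.
\end{proof}

\begin{thm}\label{thm:rat}
For every CohFT, the series \eqref{transl} is the expansion of a polynomial in finitely many $T_j$ and in $(\det\mc_{e-T_1})^{-1}$.
\end{thm}

\begin{proof}
We may extend $\bbK$ to its algebraic closure. By Theorem \ref{thm:split} we have $\Omg=T^0.R.\Omg'$, where $T^0=O(z^2)$ and $\Omg'$ is a direct sum of CohFTs with flat units on local algebras. By \eqref{laws}, $T.\Omg=R.\tilde T.\Omg'$ with $\tilde T=R^{-1}(T+T^0)$, and $\tilde T_1=T_1$. The action of $R$ is a finite sum for each $(g,n)$. So we may assume that $V$ is local and $e$ is flat.

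Write $T=aez+T'$, where $a\in\bbK$ and $T'_1$ lies in the maximal ideal. Only the components $\Omg^{[k]}$ with $k\le3g-3+n$ contribute to \eqref{transl}, and at most $3g-3+n$ of the additional legs can carry a power $\psi^j$ with $j\ge2$. By Lemma \ref{lem:nil} the number of legs carrying $T'_1\psi$ is also bounded. So only finitely many numbers $m$ of legs $T'$ occur. By the dilaton equation, summing over the legs $ae\psi$ multiplies the term with $m$ legs $T'$ by $(1-a)^{-(2g-2+n+m)}$. Finally, $\det\mc_{e-T_1}=(1-a)^{\dim V}$.
\end{proof}

From now on $T.\Omg$ denotes this rational function. It is a CohFT whenever $e-T_1$ is invertible, and \eqref{laws}, \eqref{newprod} remain valid, being identities between rational functions.

\section{The generalized Legendre transformations}

\subsection{Legendre fields}

We recall some facts from \cite{SS} and \cite[Sects.\,2, 3]{LQZ}. A generalized Frobenius manifold $M$ has a flat metric $\eta$, with Levi-Civita connection $\nabla$, and a Frobenius product $c$ with unity $e$, such that $\nabla c$ is totally symmetric. We work with a germ, and denote by $\cO$ the ring of convergent, or of formal, power series in the flat coordinates $v^\al$. Vector fields are written in the flat frame $\xi_\al=\p/\p v^\al$, which spans a vector space $V$.

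A vector field $C$ is a \emph{Legendre field} if $\nabla_XC=X\cdot\nabla_eC$ for all $X$. The unity and all flat fields are Legendre fields. If $C$ is a Legendre field, then so are the fields $C_k=\nabla_e^kC$, and
\begin{equation}\label{Cz}
C(z):=\sum_{k\ge0}C_kz^k\quad\text{satisfies}\quad\nabla_XC(z)=X\cdot\frac{C(z)-C}{z}.
\end{equation}
There are Legendre fields $\xi_{\al,p}$, $p\ge0$, with $\xi_{\al,0}=\xi_\al$ and $\nabla_e\xi_{\al,p+1}=\xi_{\al,p}$. The matrix of the components of $(\xi_{\al,p})_k$, $0\le p,k\le N$, is unitriangular. This has the following consequence.
\begin{itemize}
\item[(F)] The coefficients of a linear form in $C_0,\dots,C_N$ are $\cO$-linear combinations of its values on the fields $\xi_{\al,p}$.
\end{itemize}

An invertible Legendre field $B$ defines a generalized Frobenius manifold $\hat M$ with the same product and with the metric $\hat\eta(X,Y)=\pair{B\cdot X}{B\cdot Y}$. Its connection is $\hat\nabla=B^{-1}\circ\nabla\circ B$, and its flat frame is $B^{-1}\cdot\xi_\al$. Its Legendre fields are the fields $\hat C=B^{-1}\cdot C$, and $\hat C(z)=B^{-1}\cdot C(z)$. So the isometry
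\begin{equation}\label{isom}
(TM,\hat\eta)\to(TM,\eta),\qquad X\mapsto B\cdot X,
\end{equation}
matches the flat frames, and takes $\hat C(z)$ to $C(z)$. In particular it takes the series \eqref{Cz} of the unity of $\hat M$ to $B(z)$.

An Euler vector field of charge $d$ is always taken, as in \cite{LQZ}, in the form $E=(1-\frac d2-\mu)v+r$, where $\mu$ is diagonal and $\mu r=(1-\frac d2)r$. The operators $\mu$ and $\cU=\mc_E$ satisfy
\begin{equation}\label{euler}
\nabla\mu=0,\qquad\mu^\dag=-\mu,\qquad\nabla_X\cU=\mc_X+[\mc_X,\mu].
\end{equation}
If $B$ is not quasi-homogeneous, $E$ need not be an Euler field of $\hat M$. However, \eqref{euler} holds on $\hat M$ for every $B$, with the same $\cU$ and with $\hat\mu=\mc_B^{-1}\mu\,\mc_B$. We always equip $\hat M$ with this pair. For quasi-homogeneous $B$ it is the pair defined by the Euler field of $\hat M$.

\subsection{Legendre transformations of CohFTs}

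\begin{defn}
A CohFT over $M$ is a CohFT $\Omg$ on $(V,\eta)$ with coefficients in $\cO$, whose product is that of $M$, and which satisfies
\begin{equation}\label{flat}
\nabla_X\Omg_{g,n}(\al)=\pi_*\Omg_{g,n+1}(\al,X).
\end{equation}
\end{defn}

Every CohFT over $\bbC$ with a unital product is the value at $v=0$ of a unique CohFT over a formal germ $M$, obtained by integrating \eqref{flat}.

Apply Theorem \ref{thm:rat} over the fraction field of $\cO$. For large $N$ the series $(\det\mc_{e-T_1})^N(T.\Omg)_{g,n}$ is a polynomial in the $T_j$, and its coefficients visibly lie in $\cO$. So $T.\Omg$ is defined for any $T$ with coefficients in an $\cO$-algebra in which $\det\mc_{e-T_1}$ is invertible.

\begin{lem}\label{lem:der}
Let $\p$ be a derivation of such an algebra that acts on $\cO$ as $X^\al\p/\p v^\al$. Then
\[
\p(T.\Omg)_{g,n}(\al)=\pi_*(T.\Omg)_{g,n+1}\bigl(\al,Y(\psi_{n+1})\bigr),\qquad Y(z)=X+\p T(z)-\frac{X\cdot T(z)}z .
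\]
\end{lem}

\begin{proof}
Both sides are linear in $(X,\p T)$ and rational in $T$, so we may treat $T_1$ as formal and differentiate \eqref{transl} term by term. The derivatives of the legs give the insertion $\p T$. By \eqref{flat}, the derivative of $\Omg$ gives a new marking with insertion $X$, where the classes $\psi_j$ are pulled back along the map forgetting it. Let $D_j$ be the divisor on which the new marking meets the $j$-th one. These divisors are disjoint, and
\begin{equation}\label{psi}
\psi_j^k=\pi^*\psi_j^k+D_j\cdot\pi^*\psi_j^{k-1},\qquad k\ge1.
\end{equation}
By the gluing axiom, replacing $\pi^*\psi_j$ by $\psi_j$ produces the correction $-X\cdot T(z)/z$ on the $j$-th leg.
\end{proof}

\begin{prop}\label{prop:leg}
Let $\Omg$ be a CohFT over $M$ and $B$ an invertible Legendre field. Then
\begin{equation}\label{hatOmg}
\hat\Omg_{g,n}(X_1,\dots,X_n)=(T^B.\Omg)_{g,n}(B\cdot X_1,\dots,B\cdot X_n),\qquad T^B=z\bigl(e(z)-B(z)\bigr),
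\end{equation}
is a CohFT over $\hat M$. Its transform along $\hat C$ is the transform of $\Omg$ along $C$. In particular, $B^{-1}$ transforms $\hat\Omg$ back to $\Omg$.
\end{prop}

\begin{proof}
We have $e-T^B_1=B$, so $\hat\Omg$ is a well defined CohFT with respect to $\hat\eta$. By \eqref{newprod} its product is that of $\hat M$. Apply Lemma \ref{lem:der} with $\p=\nabla_X$. By \eqref{Cz},
\[
Y=X+X\cdot(e(z)-e)-X\cdot(B(z)-B)-X\cdot(e(z)-B(z))=B\cdot X,
\]
which is \eqref{flat} for $\hat\Omg$. Under \eqref{isom}, the translation of $\hat\Omg$ defined by $\hat C$ becomes $z(B(z)-C(z))=T^C-T^B$. The remaining assertions follow from \eqref{laws}.
\end{proof}

\section{Topological deformations}

\subsection{The free energies}

Let $\cA=\cO[v^{\al,s}\mid s\ge1]$ be the ring of differential polynomials, graded by $\deg v^{\al,s}=s$, and put $\cB=\cA[(\det\mc_{v_x})^{-1}]$. Each Legendre field $C$ defines an evolutionary derivation $\p_C$ by $\p_Cv=C\cdot v_x$, and $\p_e=\p_x$. These flows commute \cite[Sect.\,3.1]{LQZ}. They include the Principal Hierarchy and all its Legendre extensions.

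On $(\cB\otimes V)[[z]]$ consider the operators
\[
\mathsf D_Cy=\p_Cy-C\cdot v_x\cdot\frac{y(z)-y(0)}z .
\]
They commute, because $\mc_{C\cdot v_x}$ is the $\p_C$-derivative of the Hessian of the potential of $M$. By \eqref{Cz} they annihilate $D(z)$ for every Legendre field $D$. Define $q(z)=\sum_{k\ge1}q_kz^k$ by $\mathsf D_eq=-e(z)$, that is,
\[
q_0=0,\qquad q_{k+1}=v_x^{-1}\cdot(\p_xq_k+e_k).
\]
Then for every Legendre field $C$ we have
\begin{equation}\label{Dq}
\mathsf D_Cq=-C(z).
\end{equation}
Indeed, $y=\mathsf D_Cq+C(z)$ has zero constant term, since $q_1=v_x^{-1}$. It also satisfies $\mathsf D_ey=0$, that is, $\p_xy_k=v_x\cdot y_{k+1}$. Hence $y=0$.

Let $\Omg$ be a CohFT over $M$. Put $T=ze(z)-q(z)$, so that $e-T_1=v_x^{-1}$. For Legendre fields $C^1,\dots,C^n$ and $g\ge1$ define
\begin{equation}\label{corr}
\corr{C^1,\dots,C^n}_g=\int_{\oM_{g,n}}(T.\Omg)_{g,n}\bigl(C^1(\psi_1),\dots,C^n(\psi_n)\bigr).
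\end{equation}
By Theorem \ref{thm:rat} this is an element of $\cB$.

\begin{lem}\label{lem:F}
We have $\p_C\corr{C^1,\dots,C^n}_g=\corr{C^1,\dots,C^n,C}_g$. There is a function $\cF_g$ of the jets, unique up to a constant, whose partial derivatives lie in $\cB$ and which satisfies $\p_C\cF_g=\corr C_g$ for all $C$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:der} with $\p=\p_C$ and $X=C\cdot v_x$. By \eqref{Cz} and \eqref{Dq} we get $Y=C(z)$. The derivative of the leg $C^i(z)$ is $C\cdot v_x\cdot(C^i(z)-C^i)/z$. By \eqref{psi} and \eqref{newprod}, this is exactly the term needed to replace $\pi^*\psi_i$ by $\psi_i$. This proves the first assertion.

We have $\p_C(\p_x^sv)=v_x^{s+1}\cdot C_s$ modulo terms in $C_0,\dots,C_{s-1}$. So by (F) there is a unique one-form on the jet space, with coefficients in $\cB$, whose value on $\p_C$ is $\corr C_g$. It is closed, because the flows commute and $\corr{C,D}_g$ is symmetric. Let $\cF_g$ be a local primitive.
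\end{proof}

Suppose that $e$ is a flat unit of $\Omg$. Along the topological solution, $T$ is then the vector of ancestor times. So by the ancestor--descendant correspondence \cite{KM,Giv2}, $\cF_g$ is the usual jet representation \cite{DZ,BPS} of the genus $g$ descendant potential.

In general, let $\Theta(C,D)\in\cO$ be a function with gradient $C\cdot D$, the constants being chosen so that $\Theta(e,\xi_\al)=\eta_{\al\beta}v^\beta$. Put
\[
\Delta\cF=\sum_{g\ge1}\veps^{2g-2}\cF_g,\qquad\Theta^\veps(C,D)=\Theta(C,D)+\veps^2\p_C\p_D\Delta\cF,\qquad w^\al=\eta^{\al\beta}\Theta^\veps(e,\xi_\beta).
\]
The \emph{topological deformation} defined by $\Omg$ is the hierarchy of all flows $\p_C$ written in the variables $w$. It reads
\begin{equation}\label{hier}
\p_Cw^\al=\eta^{\al\beta}\p_x\Theta^\veps(C,\xi_\beta).
\end{equation}
The functions $\Theta^\veps$ form its tau structure. They are the second derivatives of $\veps^2\log\tau=f+\veps^2\Delta\cF$, where $f$ is the genus zero free energy.

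\subsection{Relationship between the deformed hierarchies}

Let $B$ be an invertible Legendre field, and let $\hat v$ be flat coordinates of $\hat M$. The linear reciprocal transformation takes the time of the flow $\p_B$ as the new spatial variable $\hat x$, that is, it substitutes $\p_B^s\hat v$ for $\p_{\hat x}^s\hat v$. As tangent vectors, $\hat v_{\hat x}=B\cdot v_x$. The substitution is triangular, so it gives graded isomorphisms $\hat\cA\cong\cA$ and $\hat\cB\cong\cB$, which we use as identifications.

\begin{thm}\label{thm:main}
Let $\Omg$ be a CohFT over a generalized Frobenius manifold $M$, let $B$ be any invertible Legendre field, and let $\hat\Omg$ be given by \eqref{hatOmg}. Then for all $g\ge1$ and all Legendre fields $C,D$ we have
\[
\hat\p_{\hat C}=\p_C,\qquad\hat\cF_g=\cF_g+{\rm const},\qquad\hat\Theta^\veps(\hat C,\hat D)=\Theta^\veps(C,D)+{\rm const}.
\]
Thus the two topological deformations have the same tau function. They are related by the linear reciprocal transformation $\hat t^{\hat C}=t^C$, in which $\hat x=t^B$, together with the change of unknowns $\hat w^\al=\eta^{\al\beta}\Theta^\veps(B,\xi_\beta)$.
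\end{thm}

\begin{proof}
The derivations $\hat\p_{\hat C}$ and $\p_C$ agree on $\cO$, because $\hat C\cdot\hat v_{\hat x}=C\cdot v_x$. Both commute with $\p_{\hat x}=\p_B$, so they are equal. The functions $\hat\Theta(\hat C,\hat D)$ and $\Theta(C,D)$ have the same differential, since $\hat\eta(\hat C\cdot\hat D,X)=\pair{C\cdot D}X$.

Under \eqref{isom}, the equation defining $\hat q$ becomes $\mathsf D_By=-B(z)$ with $y(0)=0$. Its solution is unique, and by \eqref{Dq} it is $y=q$. So the translation used in \eqref{corr} for $\hat M$ becomes $zB(z)-q(z)$, and by \eqref{laws}
\[
\bigl(zB(z)-q(z)\bigr).\bigl(T^B.\Omg\bigr)=\bigl(ze(z)-q(z)\bigr).\Omg .
\]
Hence the correlators \eqref{corr} of the fields $\hat C^i$ for $\hat\Omg$ equal those of the fields $C^i$ for $\Omg$. Lemma \ref{lem:F} now gives $d\hat\cF_g=d\cF_g$, and the remaining assertions follow.
\end{proof}

\subsection{The semisimple case}

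Let $M$ be holomorphic with an Euler vector field, and work near a semisimple point at which the eigenvalues $u_i$ of $\cU$ are distinct. The loop equation of $M$, recalled in \cite[Sect.\,4.3]{LQZ}, then has a solution that is unique up to constants \cite{LQWZ}. Let $\omega$ be the degree zero CohFT of the Frobenius algebra $T_vM$. Let $R=\sum R_kz^k$ be the unique solution of $[R_{k+1},\cU]=(k+\mu)R_k$ with $R_0=1$. Put
\begin{equation}\label{givental}
\Omg=\bigl(zR(z)e-ze(z)\bigr).R.\omega .
\end{equation}
For a usual Frobenius manifold, $e(z)=e$ and this is Givental's formula. In that case $\Omg$ is a CohFT over $M$ \cite{Giv1,Tel}, and its free energies solve the loop equation \cite{DZ,Giv2}.

\begin{prop}\label{prop:ss}
Formula \eqref{givental} defines a CohFT over $M$, and its $\Delta\cF$ is the solution of the loop equation of $M$. For every invertible Legendre field $B$, the transform $\hat\Omg$ is given by the same formula on $\hat M$.
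\end{prop}

\begin{proof}
Under \eqref{isom}, $\hat R$ becomes $R$ and $\hat\omega$ becomes $(ze-zB).\omega$. So by \eqref{laws} the formula \eqref{givental} on $\hat M$ becomes
\[
\bigl(zRB-zB(z)\bigr).R.(ze-zB).\omega=\bigl(zRe-zB(z)\bigr).R.\omega=T^B.\Omg .
\]
This proves the last assertion.

Write $\eta=\sum h_i^2du_i^2$, and let $\beta_{ij}=h_j^{-1}\p h_i/\p u_j=\beta_{ji}$, $i\ne j$, be the rotation coefficients. Join $i$ and $j$ by an edge if $\beta_{ij}\not\equiv0$. The connected components of this graph decompose $M$ into a product of generalized Frobenius manifolds with Euler fields. Then \eqref{givental} is a direct sum and $\Delta\cF$ is additive. If the periods of $M$ are chosen as the periods of the factors, their Gram matrix is block diagonal, and the loop equation for a sum of functions on the factors is the sum of the loop equations. So we may assume that the graph is connected.

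Let $X=\sum X^i\p/\p u_i$ be a nonzero flat eigenvector of $\mu$. Flatness gives $\p(h_iX^i)/\p u_j=\beta_{ij}h_jX^j$ for $j\ne i$. If some $X^i$ vanished identically, then by connectedness all of them would. So $X$ is an invertible quasi-homogeneous Legendre field on a dense open set. There it transforms $M$ into a usual Frobenius manifold $M^\flat$, and $\Omg$ into Givental's CohFT over $M^\flat$. By Proposition \ref{prop:leg}, $\Omg$ satisfies \eqref{flat} on this set. By Theorem \ref{thm:main}, its free energies are those of $M^\flat$. By the theorem of \cite[Sect.\,4.4]{LQZ}, the solutions of the loop equations of $M$ and $M^\flat$ agree as well. So $\Delta\cF$ solves the loop equation of $M$ on a dense open set, and both assertions extend by continuity.
\end{proof}

\section{Polynomiality}

\subsection{The deformed Hamiltonian structures}

We identify vectors and covectors by means of $\eta$. The Hamiltonian operators of the Principal Hierarchy are
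\[
\cP_1=\p_x,\qquad\cP_2=\cU\p_x+\mc_{v_x}\bigl(\tfrac12+\mu\bigr).
\]
The second is defined whenever a pair $(\cU,\mu)$ as in \eqref{euler} is given. The Dubrovin--Novikov conditions for $\cP_2-\lambda\cP_1$ follow from \eqref{euler}, associativity and the symmetry of $\nabla c$. So we have a bihamiltonian structure on every Legendre transform of a manifold with an Euler field (cf.\ \cite{XZ}). For a Legendre field $C$ put
\[
\cN_1C=C_1,\qquad\cN_2C=\cU C_1+\bigl(\tfrac12+\mu\bigr)C .
\]
Then $\cP_aC=\p_{\cN_aC}v$. The fields $\cN_aC$ are Legendre fields, since \eqref{euler} gives $\nabla_X\cN_2C=X\cdot(\cU C_2+(\frac32+\mu)C_1)$. Moreover, $\hat\cN_a\hat C=B^{-1}\cdot\cN_aC$.

Let $\cL=\sum_s(\p w/\p v^{(s)})\p_x^s$. The deformed operators are $\cP_a^\veps=\cL\cP_a\cL^\dag$. The substitution $v\mapsto w$ is an automorphism of $\cB[[\veps]]$ equal to the identity modulo $\veps$. Let $\cW$ be the image of $\cA[[\veps]]$ under it. A function, or an operator, is called \emph{polynomial} if it, or each of its coefficients, lies in $\cW$.

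Let $\cJ$ be the module of linear forms $C\mapsto\sum_k\pair{a_k}{C_k}$, where the $a_k\in\cB[[\veps]]\otimes V$ tend to zero $\veps$-adically. Let $\chi=\chi(C)$ be the variational derivative of $\int\Theta^\veps(e,C)\,dx$ with respect to $w$. This functional equals $\int\Theta(e,C)\,dx$. Hence $\cL^\dag\chi=C$, the components $\chi_\al$ lie in $\cJ$, and
\begin{equation}\label{recursion}
\cP^\veps_a\chi(C)=\p_{\cN_aC}w .
\end{equation}
We have $\p_x^s\chi=v_x^s\cdot C_s$ modulo $\veps$ and terms in $C_0,\dots,C_{s-1}$. So the forms $\p_x^s\chi_\al$ are a topological basis of $\cJ$, and by (F) the relation \eqref{recursion} for the fields $\xi_{\al,p}$ determines $\cP_a^\veps$. Let $\cJ_\cW$ be the closed $\cW$-span of this basis. It is stable under $\p_x$, and we obtain the criterion
\begin{equation}\label{crit}
\cP_a^\veps\text{ is polynomial}\iff(C\mapsto\p_{\cN_aC}h)\in\cJ_\cW\ \text{ for all }h\in\cW .
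\end{equation}

\begin{lem}\label{lem:inv}
Suppose that all $\Theta^\veps(C,D)$ are polynomial on $M$, and let $B$ be an invertible Legendre field. Then $\hat\cW=\cW$, and the tau structure of $\hat M$ is polynomial. Moreover, $\hat\cP^\veps_a$ is polynomial if and only if $\cP^\veps_a$ is.
\end{lem}

\begin{proof}
By \eqref{hier} the ring $\cW$ is stable under $\p_B$, and by Theorem \ref{thm:main} it contains $\hat w$. So $\hat\cW\subset\cW$. Both rings are $\veps$-adically complete and reduce to $\cA$ modulo $\veps$, and $\cW\cap\veps\cB[[\veps]]=\veps\cW$. Hence they are equal. Theorem \ref{thm:main} then shows that the tau structure of $\hat M$ is polynomial.

Identify $\hat\cJ$ with $\cJ$ by $\hat C\leftrightarrow C$. By \eqref{crit} and symmetry, it remains to prove that $\hat\cJ_{\cW}\subset\cJ_\cW$. We compute with one-forms in the variations $\delta w^{\al,s}$. On such forms $\p_x$ is injective, and a form $a_\al\delta w^\al$ lies in its image only if it is zero.

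Put $h=\Theta^\veps(e,C)$ and $j=\Theta^\veps(B,C)$, so that $\p_Bh=\p_xj$. Write $\delta h=\chi_\al\delta w^\al+\p_x\beta$. Then
\[
(\p_B\chi_\al)\,\delta w^\al+\chi_\al\,\delta(\p_Bw^\al)=\p_x(\delta j-\p_B\beta).
\]
Since $\p_Bw^\al\in\cW$, integration by parts gives $\chi_\al\delta(\p_Bw^\al)=\zeta_\al\delta w^\al+\p_x\sigma$, where the $\zeta_\al$ and the coefficients of $\sigma$ lie in $\cJ_\cW$. It follows that
\[
\p_B\chi_\al=-\zeta_\al,\qquad\delta j=\sigma+\p_B\beta .
\]
The first equation shows that $\cJ_\cW$ is stable under $\p_B$. Because $\cW=\hat\cW$, the form $\sigma$ is a combination of the $\p_B^s\delta\hat w^\al$ with coefficients in $\cJ_\cW$. Integrating by parts with respect to $\p_B$, we find that the variational derivatives of $\int j\,d\hat x$ with respect to $\hat w$ lie in $\cJ_\cW$. These are the $\hat\chi_\al(\hat C)$, since $j$ is the density attached to $\hat C$ on $\hat M$. Their $\p_B$-derivatives span $\hat\cJ_\cW$, which proves the inclusion.
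\end{proof}

\subsection{The tau structure and the first Hamiltonian structure}

We use the following result of \cite{BS,BLS,BSS}; see \cite[Theorem 2]{BLS2}, and \cite{BPS} for the semisimple case. \emph{For a CohFT with flat unit, the two-point functions $\Theta^\veps(\xi_{\al,p},\xi_{\beta,q})$ are differential polynomials in $w$, and there is a Hamiltonian operator with differential polynomial coefficients that satisfies \eqref{recursion} for $a=1$ and all $C=\xi_{\al,p}$.} As noted above, this operator must be $\cP_1^\veps$.

\begin{thm}\label{thm:first}
For every CohFT over a generalized Frobenius manifold, the functions $\Theta^\veps(C,D)$, the flows \eqref{hier} and the operator $\cP^\veps_1$ are polynomial, for all Legendre fields $C$ and $D$.
\end{thm}

\begin{proof}
Suppose first that $\nabla e=0$. By \eqref{flat}, the genus zero integrals with an insertion of $e$ and $n\ge4$ are derivatives of $\pair{e\cdot\xi_\al}{\xi_\beta}=\eta_{\al\beta}$, so they vanish. By Theorem \ref{thm:split}, $e$ is a flat unit of $\Omg$, and the quoted result applies.

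That result concerns expansions at $v=0$, $v_x=e$. An element of $\cB$ whose expansion is polynomial in the jets lies in $\cA$, as one sees by dividing by a power of $\det\mc_{v_x}$, which is monic in the component of $v_x$ along $e$. Now write $\Theta^\veps(C,D)$ in the variables $w$. Each coefficient of a positive power of $\veps$ is a bilinear form in finitely many $C_k$ and $D_l$, whose coefficients do not depend on $C$ and $D$. By (F) these coefficients are differential polynomials. This proves the theorem when $e$ is flat.

In general, let $X$ be the flat vector field equal to $e$ at $v=0$. It is an invertible Legendre field, and it transforms $M$ into a manifold $M^\flat$ with flat unity. By Proposition \ref{prop:leg}, $\Omg$ is a Legendre transform of a CohFT over $M^\flat$. The theorem follows from Lemma \ref{lem:inv}.
\end{proof}

These expansions have the usual grading. For a flat unit, the dilaton equation shows that \eqref{corr} is homogeneous of degree $2g-2+n$, and Legendre transformations preserve the degree.

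\subsection{The second Hamiltonian structure}

Let $M$ have an Euler vector field. We recall the first Virasoro symmetry from \cite{LQZ1} and \cite[Sects.\,4.1--4.3]{LQZ}. Denote by $t^I$ the times of the Principal Hierarchy, with $t^{0,0}=x$, and put $\mathsf a=\frac14-\mu^2$. Then
\[
L_1=\frac{\veps^2}2\mathsf a^{\al\beta}\frac{\p^2}{\p t^{\al,0}\p t^{\beta,0}}+b_I^Jt^I\frac{\p}{\p t^J}+\veps^{-2}c_{IJ}t^It^J,
\]
where the coefficients are constants, and for each $I$ only finitely many $b_I^J$ are nonzero. The flow multiplying $t^{0,0}$ is $\p_K$, where
\[
K=\tfrac{(1-d)(3-d)}4\,v+(2-d)\,r .
\]
With $\varphi^\al=\eta^{\al\beta}\p f/\p t^{\beta,0}$, so that $\p_x\varphi=v$, the corresponding symmetry of the tau-cover acts by
\[
\frac{\p v}{\p s_1}=E^2+(\mathsf a\varphi)\cdot v_x+b_I^Jt^I\frac{\p v}{\p t^J}.
\]
We say that it is \emph{linearized} by $\Delta\cF$ if
\begin{equation}\label{V}
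\frac{\p\tau}{\p s_1}=L_1\tau,\qquad\tau=\exp(\veps^{-2}f+\Delta\cF).
\end{equation}
This is the coefficient of $\lambda^{-3}$ in the loop equation. For a flat unit it is the jet form of the Virasoro constraint $L_1$ on the descendant potential \cite{DZ}.

\begin{thm}\label{thm:second}
Let $\Omg$ be a CohFT, not necessarily semisimple, over a generalized Frobenius manifold $M$ with an Euler vector field. If \eqref{V} holds, then $\cP_2^\veps$ is polynomial. So is $\hat\cP_2^\veps$, for every invertible Legendre field $B$.
\end{thm}

\begin{proof}
Set all times other than $x$ equal to zero. Then $\p/\p s_1$ becomes a derivation $S$ from $\cB$ to $\cB[x,\varphi]$ that commutes with $\p_x$, and
\[
Sv=E^2+Y\cdot v_x,\qquad Y=xK+\mathsf a\varphi .
\]
For $h\in\cB[x,\varphi]$ define the linearization $\ell_h=\sum_s(\p h/\p v^{(s)})\p_x^s+(\p h/\p\varphi)\p_x^{-1}$. It is a pseudo-differential operator, and $\ell_{\p_xh}=\p_x\circ\ell_h$. We first show that
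\begin{equation}\label{master}
\ell_{Sv}\,\cP_1+\cP_1\,\ell_{Sv}^\dag=2\cP_2 .
\end{equation}

Since $K$ is a Legendre field and $\nabla c$ is symmetric,
\[
\ell_{Sv}=Z+\p_x\circ\mc_Y+\mc_{v_x}\mathsf a\,\p_x^{-1},\qquad Z=\nabla(E^2)-\mc_{K+\mathsf av}.
\]
From $\mu r=(1-\frac d2)r$ we get $K+\mathsf av=(1-\frac d2+\mu)E$. From \eqref{euler} and $\nabla E=1-\frac d2-\mu$ we get
\[
\nabla(E^2)=\bigl(2-\tfrac d2\bigr)\cU+\mc_{\mu E}-\mu\cU-\cU\mu .
\]
Hence $Z=\cU-\mu\cU-\cU\mu$ and $Z^\dag=\cU+\mu\cU+\cU\mu$. The terms with $Y$ cancel in the left side of \eqref{master}, which therefore equals
\[
Z\p_x+\p_x\circ Z^\dag+[\mc_{v_x},\mathsf a]=2\cU\p_x+\cU_x+\mu\cU_x+\cU_x\mu-[\mc_{v_x},\mu^2].
\]
Substituting $\cU_x=\mc_{v_x}+[\mc_{v_x},\mu]$ gives $2\cU\p_x+\mc_{v_x}(1+2\mu)$. This proves \eqref{master}.

Put $\tilde\varphi^\al=\veps^2\eta^{\al\beta}\p\log\tau/\p t^{\beta,0}=\varphi^\al+O(\veps^2)$, so that $\p_x\tilde\varphi=w$. Divide \eqref{V} by $\tau$, apply $\veps^2\eta^{\al\beta}\p_x\p/\p t^{\beta,0}$, and set the times other than $x$ equal to zero. The result is
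\[
Sw=G+(\mathsf a\tilde\varphi)^\beta\,\p_{\xi_\beta}w+x\,\p_Kw,
\]
where $G$ is a polynomial in finitely many two-point functions $\Theta^\veps$ and their derivatives along the flows. By Theorem \ref{thm:first}, the components of $Sw$ lie in $\cW[x,\tilde\varphi]$.

The chain rule gives $\ell_{Sw}=S(\cL)+\cL\,\ell_{Sv}$. Put $\Lambda=\ell_{Sw}\cL^{-1}$, computing modulo an arbitrary power of $\veps$. Since $\ell_w=\cL$ and $\ell_{\tilde\varphi}=\p_x^{-1}\cL$, the operator $\Lambda$ is the linearization of $Sw$ with respect to $w$ and $\tilde\varphi$. So its coefficients lie in $\cW[x,\tilde\varphi]$. Multiplying \eqref{master} by $\cL$ on the left and by $\cL^\dag$ on the right, we obtain
\begin{equation}\label{P2formula}
2\cP_2^\veps=\Lambda\,\cP_1^\veps+\cP_1^\veps\,\Lambda^\dag-S(\cP_1^\veps).
\end{equation}
By Theorem \ref{thm:first}, the right side has coefficients in $\cW[x,\tilde\varphi]$. The left side has coefficients in $\cB[[\veps]]$, over which $x$ and the $\tilde\varphi^\al$ are algebraically independent. So these coefficients lie in $\cW$. The assertion about $\hat M$ follows from Lemma \ref{lem:inv}.
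\end{proof}

We can now prove the conjecture of \cite{LQZ}, together with its extension to Legendre fields that are not quasi-homogeneous.

\begin{thm}\label{thm:conj}
Let $M$ be a semisimple generalized Frobenius manifold with an Euler vector field. The quasi-Miura transformation given by the solution of its loop equation transforms the bihamiltonian structure $(\cP_1,\cP_2)$, the tau structure and all Legendre flows into polynomial ones. The same holds on the transform of $M$ along any invertible Legendre field, with the free energies $\hat\cF_g=\cF_g$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:ss}, the solution of the loop equation is the $\Delta\cF$ of a CohFT over $M$, and it satisfies \eqref{V}. Apply Theorems \ref{thm:main}, \ref{thm:first} and \ref{thm:second}.
\end{proof}

\section{Examples: the KdV hierarchy and its algebra-valued version}

\subsection{The KdV hierarchy}

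Let $M$ have the potential $v^3/6$. Every function $B(v)$ defines a Legendre field, and only the multiples of powers of $v$ are quasi-homogeneous. For any nonvanishing $B$ we have $d\hat v=B\,dv$ and $\hat v_{\hat x}=B^2v_x$. Theorem \ref{thm:main} gives, for instance,
\[
\hat\cF_1=\frac1{24}\log\hat v_{\hat x}-\frac1{12}\log B .
\]
The symmetry used in the proof of Theorem \ref{thm:second} is
\[
Sw=w^2+\frac{\veps^2}4w_{xx}+\frac14\tilde\varphi\,w_x+\frac34x\Bigl(ww_x+\frac{\veps^2}{12}w_{xxx}\Bigr).
\]
Here $\cP_1^\veps=\p_x$, and \eqref{P2formula} yields the familiar operator $\cP_2^\veps=w\p_x+\frac12w_x+\frac{\veps^2}8\p_x^3$.

\subsection{A homogeneous partial CohFT with a non-polynomial second structure}

A partial CohFT is not required to satisfy the gluing axiom at non-separating nodes. It still has a polynomial tau structure and first Hamiltonian structure \cite{BLS2}. Whether a homogeneous one always has a polynomial second structure is raised as a question in \cite{CMS}. The following example shows that, for a prescribed Euler field, the answer is negative.

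Let $A=\bbC[y,y']/(y^2,y'^2)$, with the trace that picks the coefficient of $yy'$. The classes $\Omg_{g,n}(\al)={\rm tr}(\al_1\cdots\al_n)$ form a partial CohFT, the lift of the trivial CohFT in the sense of \cite{CMS}. Its deformed hierarchy is the KdV hierarchy with values in $A$. Let $D$ be the derivation of $A$ with $Dy=y$ and $Dy'=-y'$. The theory is homogeneous of charge zero both for $E=v$ and for $E=v-Dv$, with $\mu=0$ and $\mu=D$ respectively.

For $E=v$, the operator $\cP_2^\veps$ is the $A$-valued KdV operator, which is polynomial. Let $\Pi$ be the difference between the operators $\cP_2^\veps$ for $E=v-Dv$ and for $E=v$. The two operators $\cN_2$ differ by $C\mapsto DC-(Dv)\cdot C_1$. This map fixes $C=y\,h(v)$ for every polynomial $h$ with scalar coefficients. So \eqref{recursion} gives $\Pi\chi(C)=\p_Cw$ for such $C$. Restrict to scalar-valued $w$. The KdV hierarchy gives
\begin{align*}
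\chi(C)&=y\Bigl(h+\frac{\veps^2}{24}(2h''w_{xx}+h'''w_x^2)\Bigr)+O(\veps^4),\\
\p_Cw&=y\Bigl(hw_x+\frac{\veps^2}{24}\p_x(2h'w_{xx}+h''w_x^2)\Bigr)+O(\veps^4),
\end{align*}
where $h=h(w)$. Therefore the diagonal entry of $\Pi$ at $y$ is
\[
w_x+\frac{\veps^2}{12}\,\p_x\circ\frac{w_{xx}}{w_x}\circ\p_x+O(\veps^4),
\]
and the second structure for $E=v-Dv$ is not polynomial.

\section{Conclusion}

The invariance of the topological deformation under Legendre transformations holds for all CohFTs with a unital product and all invertible Legendre fields. So does the polynomiality of the tau structure and of the first Hamiltonian structure. The second Hamiltonian structure is polynomial whenever one coefficient of the loop equation holds, and this covers every semisimple generalized Frobenius manifold.

We have not proved that the second structure is polynomial for every homogeneous non-semisimple CohFT, as conjectured in \cite{BRS} for a flat unit. By Theorem \ref{thm:second}, this would follow from the single Virasoro constraint $L_1$. By the last example, any proof of it has to use the gluing axiom at non-separating nodes.

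\end{document}
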